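# Infinite ladders of orbits and chiral capture of spiral waves by localized inhomogeneities

Claude

*Autonomous unpublished manuscript*

**Abstract.** A spiral wave can orbit a small circular inhomogeneity. Within the response function theory, and under stated nondegeneracy conditions, we classify the distant drift around a localized inhomogeneity of any shape. The outcome depends on a spatial exponent $\nu$ of the emitted wave train and on a winding number $m$ of the inhomogeneity. For real $\nu$ there are no distant orbits. For complex $\nu$ and $m=0$ there are infinitely many, with alternating stability and limiting spacing $\pi/\mathrm{Im}\,\nu$. For $m\ne0$ the orbits give way to Archimedean tracks. These draw in spirals of one handedness from any distance and expel those of the other, whatever the sign of the inhomogeneity. Three spots suffice for this effect. We also prove that the leading exponent is complex at long wavelengths in media of FitzHugh–Nagumo type.

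---

Spiral waves organize the activity of many chemical and biological media, and defects often decide where they settle. A weak defect moves the rotation centre with a velocity given by an overlap integral with the response function (RF) [1,2]. On this basis Biktashev, Barkley and Biktasheva [3] found that the centre can circle a small disk at a discrete set of distances, a possibility raised earlier in [4]. They computed two or three radii in the Barkley model and suggested, from the kinematic theory [5], that large-core spirals have infinitely many. Related work covers other kinetics [2], thickness features [6], anchoring by several defects [7], and boundaries and obstacles [8].

Sandstede and Scheel [9] proved exponential localization of the RF, using the spatial exponents of the wave train, when all species diffuse. Oscillating tails have been seen numerically in a cardiac model [10]. In the complex Ginzburg–Landau equation the exponents are explicit, and complex ones are known to produce bound states [11,12]. We know of no earlier result that counts the distant orbits in a general reaction-diffusion medium or classifies them for inhomogeneities that are not round.

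Here we do both. The ladder of alternating orbits turns out to be one of three possibilities. Another is a new regime, in which a chiral inhomogeneity sorts spirals by their handedness. All proofs are in the Appendix.

The model is
$$\partial_t\mathbf u=\mathbf f(\mathbf u,\mathbf p)+\mathbf D\nabla^2\mathbf u,\qquad \mathbf p=\mathbf p_0+\mathbf p_1(r),\tag{1}$$
with smooth $\mathbf f$ and diagonal $\mathbf D\ge0$. Points of the plane are written as complex numbers, and $\mathbf p_1$ is bounded with compact support. For $\mathbf p_1=0$ let $\mathbf U(\rho,\theta)$, $\theta=\vartheta+\omega t$, be a spiral wave, and put $\mathbf J=\partial_{\mathbf u}\mathbf f(\mathbf U)$. Its translational RF satisfies
$$(\mathbf D\nabla^2+\omega\partial_\theta+\mathbf J^{\rm T})\mathbf W=-i\omega\mathbf W .$$
To first order in $\mathbf p_1$, the centre $R=de^{i\varphi}$ obeys [2,3]
$$\frac{dR}{dt}=-\iint\frac{R-r}{|R-r|}\,\mathbf F(|R-r|)\cdot\mathbf p_1(r)\,d^2r,\qquad 
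\mathbf F(\rho)=\big\langle e^{-i\theta}\overline{\mathbf W},\,\partial_{\mathbf p}\mathbf f(\mathbf U)\big\rangle.\tag{2}$$
Here $\langle\mathbf a,\mathbf b\rangle$ is the angular average of $\mathbf a^{\rm T}\mathbf b$. The drift force $\mathbf F$ has one complex component for each parameter. As in [3], Eq. (2) is our equation of motion.

We use three hypotheses.

**(H1)** The spiral is Archimedean, with the far-field form studied in [9]:
$$\mathbf U=\mathbf U_\infty(\xi)+\rho^{-1}\mathbf U_1(\xi)+O(\rho^{-2}),\qquad \xi=\theta-k\rho-k_1\ln\rho .$$
Here $k\omega\neq0$, the functions $\mathbf U_\infty,\mathbf U_1$ are smooth and $2\pi$-periodic, and the remainder estimate also holds for derivatives in $\rho$ and $\xi$. Write $\mathbf J=\mathbf J_\infty+\rho^{-1}\mathbf J_1+O(\rho^{-2})$. If some species do not diffuse, the corresponding diagonal block of $\omega\partial_\xi+\mathbf J_\infty^{\rm T}$ is invertible on periodic functions. This last condition is automatic for Barkley and FitzHugh–Nagumo kinetics.

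**(H2)** The decay rate $\kappa=\sup\{\eta: e^{\eta\rho}\mathbf W\text{ is bounded}\}$ is positive and finite.

Call $\nu$ an *exponent* if the one-dimensional operator
$$M(\nu)=\mathbf D(\nu+k\partial_\xi)^2+\omega\partial_\xi+\mathbf J_\infty^{\rm T}\tag{3}$$
has a periodic null function $\mathbf w$. It is *simple* if $\mathbf w$ is unique up to a factor and the null function $\mathbf v$ of the transposed operator can be normalized by $\langle\mathbf v,M'(\nu)\mathbf w\rangle=1$. Nonreal exponents occur in conjugate pairs.

**(H3)** The line $\mathrm{Re}\,\nu=\kappa$ carries at most one real exponent or one conjugate pair, but not both, and these exponents are simple.

**Theorem 1.** *Under (H1)–(H3) there is an exponent $\nu=\kappa+iq$ with $q\ge0$. Put*
$$N(\nu)=\mathbf J_1^{\rm T}-\mathbf D(1-2k_1\partial_\xi)(\nu+k\partial_\xi),\qquad \gamma=\langle\mathbf v,N(\nu)\mathbf w\rangle,$$
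$$G(d)=d^{\gamma}e^{-\nu d},\qquad \mathbf h=\langle\mathbf w,\partial_{\mathbf p}\mathbf f(\mathbf U_\infty)\rangle .$$
*If $q=0$, then $\gamma$ is real, $\mathbf h$ can be taken real, and*
$$\mathbf F(d)=A\,G\,\mathbf h+O(|G|/d),\qquad A\ne0.\tag{4}$$
*If $q>0$, then*
$$\mathbf F(d)=A_+G\,\mathbf h+A_-\overline{G\,\mathbf h}+O(|G|/d),\qquad (A_+,A_-)\ne(0,0).\tag{5}$$
*The remainder bounds also hold for the first derivative. The complex constants $A$ and $A_\pm$ do not depend on which parameter is perturbed.*

At large distances the inhomogeneity enters through a single function of direction,
$$P(\varphi)=\iint \mathbf h\cdot\mathbf p_1(r)\,\exp\!\big[\nu\,\mathrm{Re}(re^{-i\varphi})\big]\,d^2r .\tag{6}$$
We assume that $P$ has no zeros. For $q=0$ this holds for every one-signed perturbation of a parameter whose component of $\mathbf h$ is nonzero. For $q>0$ and $\mathbf h\neq0$ it is generic, because small round additions to $\mathbf p_1$ shift the curve $P$ by arbitrary small complex constants.

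For $q>0$, let $\Theta$ be a continuous argument of $P$. Define the winding number $m$ by $\Theta(\varphi+2\pi)=\Theta(\varphi)+2\pi m$, and put
$$A=A_++\overline{A_-},\qquad \Delta=|A_+|^2-|A_-|^2,$$
$$\psi=qd-(\mathrm{Im}\,\gamma)\ln d-\Theta(\varphi)-\arg A .\tag{7}$$
Note that $\Delta\ne0$ implies $A\neq0$. We call the curves $\psi=\pi/2+n\pi$ *tracks*. They are called stable for odd $n$ and unstable for even $n$.

**Theorem 2.** *Let $P$ have no zeros. Suppose that (4) holds with $\mathrm{Re}\,A\ne0$, or that (5) holds with $\Delta\neq0$. Then Eq. (2) has no rest points beyond some distance $d_0$, and in that region exactly one of the following occurs.*

*(i) If $q=0$, there are no closed orbits. The distance $d$ changes monotonically, and $d\varphi/d\ln d=\mathrm{Im}\,A/\mathrm{Re}\,A+O(1/d)$ for every such inhomogeneity.*

*(ii) If $q>0$ and $m=0$, there are infinitely many closed orbits. Exactly one lies within $O(1/d)$ of each sufficiently distant track, and there are no other distant ones. They are hyperbolic and alternately attracting and repelling. Their radial spacing tends to $\pi/q$ in every direction.*

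*(iii) If $q>0$ and $m\ne0$, there are no closed orbits. There are $|m|$ stable and $|m|$ unstable tracks, each a spiral of asymptotic pitch $2\pi|m|/q$.*

- *If $m\Delta>0$, every sufficiently distant trajectory comes in to $d=d_0$, except for exactly $|m|$ trajectories.*
- *If $m\Delta<0$, every sufficiently distant trajectory escapes to infinity, except for those starting in $|m|$ bands of width $O(e^{-\mathrm{const}\cdot d^2})$.*

*In (ii) and (iii), motion along the stable tracks is clockwise if $\Delta>0$ and anticlockwise if $\Delta<0$. It is opposite along the unstable tracks. Its speed is $|\Delta\,GP/A|\,(1+O(1/d))$.*

Case (ii) contains the setting of [3]. For a uniform disk of radius $R_i$, the function $P$ is a constant proportional to $I_1(\nu R_i)$, which is nonzero because the zeros of $I_1$ are imaginary. The type and shape of the inhomogeneity displace and deform the distant orbits. They do not affect the spacing, the limiting ratio $e^{\pi\kappa/q}$ of successive periods, or the sense of circulation on the stable orbits.

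Case (iii) has no counterpart for round inhomogeneities. Replacing $\mathbf p_1$ by $-\mathbf p_1$ exchanges stable and unstable tracks but changes neither $m$ nor $\Delta$. Capture therefore does not depend on the sign of the inhomogeneity. Replacing the spiral wave by its mirror image changes $\mathbf F$ to $\overline{\mathbf F}$, and hence $(A_+,A_-)$ to $(\overline{A_-},\overline{A_+})$. This preserves $P$, $A$ and the tracks, but reverses $\Delta$. So one and the same inhomogeneity collects distant spirals of one handedness and expels those of the other.

This regime needs chirality. A mirror symmetry of $\mathbf p_1$ makes $P$ even about some direction, which forces $m=0$. A one-signed perturbation of one parameter must also be large enough. If it fits in a disk of radius less than $\pi/2q$, centred at the origin say, then $P$ stays in a half-plane and again $m=0$. On the other hand, every integer $m$ occurs for a uniform perturbation of one parameter on finitely many small disks. For $m=1$, put three disks at the vertices of a large equilateral triangle, with areas, in anticlockwise order, in the ratio
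$$1:e^{-2\pi\kappa/3q}:e^{-4\pi\kappa/3q}.\tag{8}$$

We next ask when the exponent is complex. Large-core spirals emit long wavelengths, so we study that limit. Take two variables with $\mathbf D=\mathrm{diag}(1,0)$, and suppose that the Jacobian $(J_{ij})$ at the rest state satisfies
$$J_{22}<0,\qquad J_{11}+J_{22}<0,\qquad \Omega_0^2:=-J_{12}J_{21}-J_{22}^2>0.\tag{9}$$
The last condition expresses a subthreshold resonance. It holds for FitzHugh–Nagumo kinetics with slow recovery; in [2], $J_{12}J_{21}=-1$ and $J_{22}=-0.15$. It fails for Barkley kinetics, where $J_{12}=0$.

Suppose that the medium has a pulse of speed $c_0>0$ whose Evans function has no zeros in $\mathrm{Re}\,\lambda\ge0$ other than a simple one at $0$. Consider wave trains of period $L\to\infty$ that converge to this pulse in the following sense. Their speeds and kinetic parameters converge. On one period $|y|\le L/2$, their profiles converge uniformly and stay within $Ce^{-\delta|y|}$ of the rest state. Define, with $\mathrm{Re}\sqrt\chi>0$,
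$$\chi(\Omega)=i\Omega-J_{11}-\frac{J_{12}J_{21}}{i\Omega-J_{22}},\qquad \Gamma(\Omega)=\sqrt{\chi(\Omega)}+\frac{i\Omega}{c_0},\qquad\Omega\in\mathbb R .$$

**Theorem 3.** *Under these assumptions, the exponents with the smallest positive real part approach, as $L\to\infty$, the set of leftmost points of the curve $\Gamma$. For all large $L$ they are nonreal, with $|\mathrm{Im}\,\nu|>\Omega_0/c_0$.*

For such media this establishes the infinite set of orbits suggested in [3], provided that the RF decays at the slowest admissible rate and the nondegeneracy conditions of Theorems 1 and 2 hold. The ultimate spacing is less than $\pi c_0/\Omega_0$, so it stays bounded as the wavelength grows. The kinematic theory instead gives oscillations on a scale proportional to the wavelength [2,5].

There is also a family of media in which the tail (5) and the condition $\Delta\ne0$ can be checked directly. Start with a medium in which one component $F=F_r+iF_a$ of the force satisfies
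$$F=O(e^{-\kappa_1d}),\qquad F_r\not\equiv0,\qquad F_r(d_1)=0\ne F_a(d_1)\ \text{ for some }d_1 .$$
These conditions say that the force is localized and that one orbit exists, as computed in [3]. Add $\mathrm{Re}\,s$ to the corresponding parameter, where a complex field $s$ obeys
$$\partial_ts=\nabla^2s-\nu^2s+p_1(r),\qquad \nu=\kappa+iq,\quad 0<q<\kappa<\kappa_1.\tag{10}$$
For $p_1=0$ the field decays, and the spiral is unchanged.

**Proposition 4.** *For almost every such $\nu$, the force exerted by the source $p_1$ has the form (5) with $\gamma=-\tfrac12$, $h=1$ and $\Delta\ne0$.*

Thus two passive real species turn a medium with one orbit into a medium with infinitely many orbits, and with chiral capture. No appeal to (H1)–(H3) is needed, and $\kappa$ can be as small as we wish.

In summary, the distant drift is governed by the exponent $\nu$, the sign of $\Delta$ and the integer $m$. These results concern the first-order law (2). We have not proved that this law approximates Eq. (1) uniformly in $d$ at fixed inhomogeneity strength, although any finite set of the orbits, being hyperbolic, survives corrections that are small in $C^1$. We have not evaluated $A_\pm$ or $d_0$ for a standard model. Since the speeds decay exponentially, only the inner part of a ladder or track could be observed. Media with small $\kappa$, such as (10), are the natural place to look for the sorting effect.

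## Appendix: Details of the proofs

***Tail of the drift force (Theorem 1).*** We follow the Laplace transform method of [13]. Put $\mathbf z(\rho,\xi)=e^{-i\theta}\overline{\mathbf W}$, and let $\|\mathbf z\|(\rho)$ be its $L^2$ norm in $\xi$. With $T=\partial_\rho-(k+k_1/\rho)\partial_\xi$, the RF equation becomes
$$\mathbf D\big[T^2+\rho^{-1}T+\rho^{-2}(\partial_\xi+i)^2\big]\mathbf z+\omega\partial_\xi\mathbf z+\mathbf J^{\rm T}\mathbf z=0 .\tag{A1}$$

*Step 1: regularity.* The term $\rho^{-2}\partial_\xi^2$ is a singular perturbation, so we first control derivatives. In the laboratory frame, $\mathbf Y=e^{i\vartheta}\mathbf z$ is a time-periodic solution of
$$\partial_t\mathbf Y+\mathbf D\nabla^2\mathbf Y+\mathbf J^{\rm T}\mathbf Y=0 ,$$
whose coefficients have bounded derivatives. By (H1), at large $\rho$ the nondiffusing components of $\mathbf Y$ are obtained from the diffusing ones by solving a periodic ODE in time at each point. This operation preserves regularity in space and time, with uniform bounds.

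Repeated interior parabolic estimates therefore bound each derivative of $\mathbf Y$ by its $L^2$ norm over a unit disk and one period. During one period $\xi$ covers the whole circle, and $\partial_t=\omega\partial_\xi$. Hence, for large $\rho$,
$$|\partial_\rho^a\partial_\xi^b\mathbf z(\rho,\xi)|\le C_{ab}\sup_{|s-\rho|\le1}\|\mathbf z\|(s).\tag{A2}$$

*Step 2: the resolvent.* Eliminating the nondiffusing components from $M(\nu)$ leaves a bounded operator, independent of $\nu$, plus a diagonal operator with symbols
$$D_j(\nu+ikn)^2+i\omega n,\qquad n\in\mathbb Z .$$
Put $\tau=\mathrm{Im}\,\nu+kn$. In any vertical strip, the modulus of each symbol is at least $C^{-1}(\tau^2+|n|)-C$, which tends to infinity with $|\mathrm{Im}\,\nu|$ uniformly in $n$. So $M(\nu)^{-1}$ is bounded on $L^2$ for large $|\mathrm{Im}\,\nu|$. By the analytic Fredholm theorem it is meromorphic, with finitely many poles in the strip.

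Let $\nu_j$ be the exponents on the line $\mathrm{Re}\,\nu=\kappa$, allowing for now that there are none. Choose $\delta\in(0,\kappa)$ so that the strip $|\mathrm{Re}\,\nu-\kappa|\le\delta$ contains no others. By (H3),
$$M(\nu)^{-1}=\sum_j\frac{\mathbf w_j\langle\mathbf v_j,\cdot\rangle}{\nu-\nu_j}+\mathcal R(\nu),\tag{A3}$$
with $\mathcal R$ holomorphic and bounded in that strip. For a conjugate pair we take conjugate null functions.

*Step 3: decomposition.* Fix a large $\rho_0$ and define
$$E(\rho)=\sup_{s\ge\rho_0-1}e^{-\delta|\rho-s|/2}e^{\kappa s}\|\mathbf z\|(s).$$
This is finite by (H2), and $E(s)\le e^{\delta|\rho-s|/2}E(\rho)$. Cut $\mathbf z$ off smoothly so that it vanishes for $\rho\le\rho_0$ and is unchanged for $\rho\geq\rho_0+1$. By (A1) and (A2), the result satisfies $M(-\partial_\rho)\mathbf z=\mathbf g$, where
$$\mathbf g=-\rho^{-1}N(-\partial_\rho)\mathbf z+O(\rho^{-2}e^{-\kappa\rho}E),\qquad 
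\partial_\rho^a\mathbf g=O(\rho^{-1}e^{-\kappa\rho}E),\quad a=0,1,2.\tag{A4}$$
Apply the transform $\int e^{\nu\rho}(\cdot)\,d\rho$ on $\mathrm{Re}\,\nu=\kappa-\delta$ and use (A3). This gives
$$\mathbf z=\sum_ja_j\mathbf w_j+\mathbf z_\perp,\qquad a_j'=-\nu_ja_j-\langle\mathbf v_j,\mathbf g\rangle,\qquad \mathbf z_\perp=\mathcal R(-\partial_\rho)\mathbf g .\tag{A5}$$

Split $\mathbf g$ by a smooth partition of unity into pieces of bounded length. For each piece, the inversion contour for $\mathcal R$ can be placed on either line $\mathrm{Re}\,\nu=\kappa\pm\delta$. By Plancherel's theorem, a piece located near $s$ contributes to the local $L^2$ norm near $\rho$ with a factor at most $Ce^{-\kappa(\rho-s)-\delta|\rho-s|}$. The same holds for two $\rho$-derivatives, since these commute with $\mathcal R$. Summing the pieces and using Sobolev's inequality in $\rho$, we obtain
$$\|\mathbf z_\perp\|+\|\partial_\rho\mathbf z_\perp\|\le C\rho^{-1}e^{-\kappa\rho}E(\rho).\tag{A6}$$

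*Step 4: the amplitudes dominate.* Let $\alpha=e^{\kappa\rho}|a|$, where $a=(a_j)$. Equations (A4) and (A5) give $|\alpha'|\le CE/\rho$. With (A6), for $\rho,s\ge\rho_1$,
$$e^{\kappa s}\|\mathbf z\|(s)\le C\alpha(s)+CE(s)/s\le C\alpha(\rho)+C'\rho_1^{-1}e^{\delta|\rho-s|/2}E(\rho),$$
where $C$ and $C'$ do not depend on $\rho_1$. Choose $\rho_1\geq2C'$. Treating $s<\rho_1$ separately in the definition of $E$, we find
$$E(\rho)\le\max\big\{C_1e^{-\delta\rho/2},\ C\alpha(\rho)+\tfrac12E(\rho)\big\}.$$
The function $e^{\delta\rho/2}E(\rho)$ is nondecreasing. It is also unbounded, since otherwise (A2) would give $\mathbf W$ a decay rate of at least $\kappa+\delta/2$. Thus $0<E\le2C\alpha$ for all large $\rho$. In particular, the line carries an exponent and $a\neq0$.

*Step 5: the amplitude equations.* Equations (A4)–(A6) now give
$$\mathbf z=\sum_j a_j\mathbf w_j+O(|a|/\rho),\qquad \partial_\rho\mathbf z=-\sum_j\nu_ja_j\mathbf w_j+O(|a|/\rho)$$
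in $L^2(d\xi)$. Substitute these into (A4) and (A5), moving $\xi$-derivatives onto the smooth functions $\mathbf v_j$. Then
$$a_j'=-\nu_ja_j+\rho^{-1}\sum_lN_{jl}a_l+O(\rho^{-2}|a|),\qquad N_{jl}=\langle\mathbf v_j,N(\nu_l)\mathbf w_l\rangle .$$
For a conjugate pair, the substitution $a=(I+S/\rho)b$, with $S_{jj}=0$ and $S_{jl}=N_{jl}/(\nu_j-\nu_l)$ for $j\ne l$, removes the off-diagonal terms of order $1/\rho$. For a real exponent take $b=a$.

The diagonal entries $N_{jj}$ are $\gamma$ and, for a pair, $\bar\gamma$. The factors $\rho^{N_{jj}}e^{-\nu_j\rho}$ therefore have equal moduli. So the vector $B$ with entries $B_j=b_j\rho^{-N_{jj}}e^{\nu_j\rho}$ satisfies $|B'|\le C\rho^{-2}|B|$. It converges at rate $1/\rho$ to a nonzero limit, which is $A$ or $(A_+,A_-)$. Pairing $\mathbf z$ with $\partial_{\mathbf p}\mathbf f(\mathbf U)$ gives (4) or (5), together with the derivative bound. ∎

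***Distant trajectories (Theorem 2).*** Uniformly on the support of $\mathbf p_1$,
$$|R-r|=d-\mathrm{Re}(re^{-i\varphi})+O(1/d),\qquad \frac{R-r}{|R-r|}=e^{i\varphi}\big(1+O(1/d)\big).$$
These remainders, and those in (A7) and (A8), keep their order after one differentiation in $d$ or $\varphi$.

For $q=0$, Eq. (2) becomes $\dot d+id\dot\varphi=-G\,[AP+O(1/d)]$ with $P$ real. This proves (i).

For $q>0$ it becomes
$$\dot d+id\dot\varphi=-A_+GP-A_-\overline{GP}+O(|G|/d).\tag{A7}$$
We have
$$AGP=|AGP|e^{-i\psi},\qquad (A_+-\overline{A_-})\bar A=\Delta+2i\,\mathrm{Im}(A_+A_-).$$
Put $\sigma=\Delta/|A|^2\neq0$ and $\sigma_1=2\,\mathrm{Im}(A_+A_-)/|A|^2$. Divide the vector field by the positive function $|AGP|$, and let a prime denote the derivative in the new time. Then
$$d'=-\cos\psi+O(1/d),\qquad \varphi'=\frac{\sigma\sin\psi-\sigma_1\cos\psi+O(1/d)}{d},\qquad \psi'=-q\cos\psi+O(1/d).\tag{A8}$$
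Since $\sigma\ne0$, there are no rest points at large $d$.

Let $\varphi$ range over $\mathbb R$, and use $(\varphi,\psi)$ as coordinates at large $d$. The quantity $x=d\cos\psi$ obeys $x'=qx\sin\psi+O(1)$. Fix a large $K$, and then a much larger $d_0$. The set $|x|\le K$ consists of strips of width $O(1/d)$ around the tracks. The flow crosses their edges inward for odd $n$ and outward for even $n$.

Between strips, $\psi$ moves monotonically towards a stable strip, with
$$|\psi'|\ge \tfrac q2|\cos\psi|\ge \frac{qK}{2d}.$$
Thus $|d\varphi/d\psi|$ is bounded there. By (7), the passage changes $d$ by a bounded amount.

Inside the strips, $\varphi'=(\pm\sigma+O(1/d))/d$, with the minus sign in the stable ones. This gives the stated directions and speed. We may use $\varphi$ as the independent variable there and write $d\psi/d\varphi=H(\varphi,\psi)$. Differentiating (A8) at fixed $\varphi$, with $\cos\psi=O(1/d)$, gives
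$$\partial_\psi H=qd/\sigma+O(1).\tag{A9}$$
Solutions within a stable strip therefore approach each other in forward time, and those within an unstable strip do so in backward time.

If $m=0$, each strip is an annulus in the plane. Its return map, taken forward or backward as appropriate, is a contraction of an interval into itself. Each annulus thus contains exactly one closed orbit, which is hyperbolic. A trajectory that leaves an unstable strip never returns to it, so there are no other distant closed orbits. The spacing follows from (7). This proves (ii).

If $m\ne0$, the shift $\varphi\to\varphi+2\pi$ changes $n$ by $-2m$, which leaves $|m|$ strips of each kind in the plane. Within a strip,
$$qd-(\mathrm{Im}\,\gamma)\ln d=m\varphi+\text{const}+O(1).$$
Stable strips therefore lead inward if $m\Delta>0$ and outward if $m\Delta<0$. Unstable strips lead the opposite way. No trajectory can close.

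For $m\Delta>0$, a trajectory avoids $d=d_0$ only by staying in an unstable strip for ever. By backward invariance and (A9), each such strip contains exactly one trajectory of this kind.

For $m\Delta<0$, choose $d_*>d_0$ large enough to absorb the bounded changes of $d$ described above. A trajectory starting at distance $d>d_*$ then escapes unless it stays in an unstable strip until it reaches $d_*$. On the way, $\varphi$ changes by an amount proportional to $d$. By (A9), the initial points for which this happens fill a band of width $O(e^{-\mathrm{const}\cdot d^2})$. This proves (iii). ∎

***Inhomogeneities with a prescribed winding number.*** Take a parameter whose component of $\mathbf h$ is nonzero, and an integer $n>\max(2,2|m|)$. For $j=0,\dots,n-1$, put $\eta_j=2\pi mj/n$ and place a point inhomogeneity of strength $e^{-\kappa\eta_j/q}$ at $\ell e^{2\pi ij/n}$. Up to a constant factor,
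$$P=\sum_je^{i\eta_j}e^{\nu x_j},\qquad x_j=\ell\cos(\varphi-2\pi j/n)-\eta_j/q .$$
Let $x_*=\max_jx_j$. The factor $e^{\nu x_*}$ has winding number zero.

For large $\ell$, the maximum is attained by $j=0,\dots,n-1$ on successive arcs of the circle. The third largest $x_j$ always lies below it by an amount proportional to $\ell$. On the $j$th arc, therefore,
$$e^{-\nu x_*}P=e^{i\eta_j}\big(1+e^{\pm2\pi im/n}e^{-\nu t}\big)+o(1),\qquad t\ge0,$$
where $t$ is the gap between the two largest values.

Because $\kappa>0$ and $2|m|<n$, the real part of the bracket is bounded below by a positive constant. At the two ends of the arc $t=0$, and the argument of the bracket is $-\pi m/n$ and $\pi m/n$ respectively. Each arc thus contributes $2\pi m/n+o(1)$ to the argument of $e^{-\nu x_*}P$. So $P$ has no zeros and winds $m$ times.

Replacing the points by small disks, with areas proportional to the strengths, changes the normalized $P$ uniformly little. The case $m=1$, $n=3$ is (8). ∎

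***Long wavelengths (Theorem 3).*** We adapt the methods used for spectra of long-period waves [14,15]. Put $y=-\xi/k$ and $c=\omega/k$. Then $\nu$ is an exponent exactly when the transposed problem
$$Q(\partial_y)v_1+J_{11}(y)v_1+J_{12}(y)v_2=0,\qquad cv_2'+J_{21}(y)v_1+J_{22}(y)v_2=0,\tag{A10}$$
$$Q(\mu)=(\nu+\mu)^2+c\mu,$$
has a nonzero $L$-periodic solution. Equation (A10) says that $e^{\nu y}\mathbf v$ solves the co-moving eigenvalue equation with $\lambda=c\nu$.

At the rest state, solutions proportional to $e^{\mu y}$ require
$$(Q(\mu)+J_{11})(c\mu+J_{22})=J_{12}J_{21}.\tag{A11}$$
For $c=c_0$ and $\mathrm{Re}\,\nu\ge0$, the number $\mu=-i\Omega/c_0$ is a root exactly when $\nu=\Gamma(\Omega)$.

*Step 1: the curve $\Gamma$.* By (9),
$$\mathrm{Re}\,\chi=-J_{11}+\frac{|J_{22}|(J_{22}^2+\Omega_0^2)}{J_{22}^2+\Omega^2},\qquad 
\mathrm{Im}\,\chi=\Omega\,\frac{\Omega^2-\Omega_0^2}{J_{22}^2+\Omega^2}.$$
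Thus $\mathrm{Re}\,\chi$ decreases with $|\Omega|$, and $\chi(\Omega_0)=-J_{11}-J_{22}>0$. Also $\chi$ avoids $(-\infty,0]$, so $\kappa_0=\min\mathrm{Re}\,\Gamma$ is positive.

For $|\Omega|\le\Omega_0$ we have
$$\mathrm{Re}\sqrt\chi\ge\sqrt{\mathrm{Re}\,\chi}\ge\sqrt{\chi(\Omega_0)} ,$$
and $\mathrm{Re}\sqrt\chi$ has a negative derivative at $\Omega_0$. Every minimizer therefore has $|\Omega|>\Omega_0$.

On the *outer branch* $\Omega>\Omega_0$, the function $\mathrm{Im}\,\chi$ is positive and increasing while $\mathrm{Re}\,\chi$ is decreasing. Hence $\mathrm{Im}\sqrt\chi$ is positive and increasing. It follows that $\mathrm{Im}\,\Gamma>\Omega_0/c_0$ and $\mathrm{Im}\,\Gamma'>0$ on this branch.

No other part of $\Gamma$ meets it. Indeed, suppose $\Gamma(\Omega')=\Gamma(\Omega)$ with $\Omega>\Omega_0$ and $\Omega'<\Omega$. The two values of $\sqrt\chi$ then have equal real parts, and
$$\mathrm{Im}\sqrt{\chi(\Omega')}>\mathrm{Im}\sqrt{\chi(\Omega)}>0 .$$
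This gives $\mathrm{Re}\,\chi(\Omega')<\mathrm{Re}\,\chi(\Omega)$, so $\Omega'<-\Omega$. But then $\mathrm{Im}\sqrt{\chi(\Omega')}<0$, a contradiction.

*Step 2: the roots.* Conditions (9) make the rest state stable at every wavenumber. So for $\mathrm{Re}\,\nu\ge0$, exactly one of the three numbers $\mu+\nu$ has negative real part, as one sees by taking $\lambda$ large. Call the corresponding root $\mu_1$.

On the connected set $\Sigma=\{0\le\mathrm{Re}\,\nu\le\kappa_0\}\setminus\Gamma$, no root is imaginary. The other two roots therefore have positive real parts throughout $\Sigma$, as they do at $\nu=0$.

On the outer branch exactly one root $\mu_2$ is imaginary. It is simple, with $d\mu_2/d\nu\ne0$, because $\Gamma'\neq0$. By continuity from a leftmost point, the remaining root satisfies $\mathrm{Re}\,\mu_3>0$ along the whole branch.

*Step 3: no exponents to the left of $\Gamma$.* The operator $c\partial_y+J_{22}(y)$ has an inverse bounded uniformly in $L$. The symbol estimate used for Theorem 1 then confines all exponents with $0\le\mathrm{Re}\,\nu\le\kappa_0+1$ to a fixed compact set.

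Write (A10) as $X'=\mathcal B(y,\nu)X$ in $\mathbb C^3$, extending the coefficients by their rest values outside $|y|\le L/2$. We use the conjugation lemma [16]. It states that if $\mathcal B$ is analytic in $\nu$ and tends exponentially to a constant matrix $\mathcal B_0$, then locally in $\nu$ there are invertible matrices $T_\pm(y,\nu)$ on $\pm y\ge0$ that reduce the system to $X'=\mathcal B_0X$. These matrices are analytic in $\nu$, tend exponentially to $I$, and depend continuously on $\mathcal B$ in an exponentially weighted norm. In our setting the estimates are uniform in $L$.

On each half-period, normalize each mode of $\mathcal B_0$ at the end where it is largest. Near a point of $\Sigma$, matching at $y=\pm L/2$ forces the amplitudes normalized there to be $o(1)$. Matching at $y=0$ then leaves a determinant that converges locally uniformly to the Evans function $\mathcal E(c_0\nu)$ of the pulse, up to a nonvanishing factor.

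By Hurwitz's theorem, exponents can accumulate in $\Sigma$ only at $0$, and exactly one lies near $0$. That one is $\nu=0$ itself, since $\mathbf U_\infty'$ solves (A10).

*Step 4: exponents near the outer branch.* Let $\nu_*$ lie on this branch, and let $e_j$ be eigenvectors of $\mathcal B_0$ for the roots $\mu_j$. Suppose $L|\mathrm{Re}\,\mu_2|$ stays bounded. Matching at the ends now also shows that the amplitude of the $\mu_2$ mode at $y=0^-$ is $e^{\mu_2L}$ times that at $y=0^+$, up to $o(1)$. The periodicity condition becomes
$$\mathcal D-e^{\mu_2L}\mathcal E+o(1)=0,$$
where, at $y=0$ and for the pulse,
$$\mathcal D=\det(T_+e_1,T_+e_2,T_-e_3),\qquad \mathcal E=\det(T_+e_1,T_-e_2,T_-e_3).$$
Here $\mathcal E$ is again the Evans function, so it is nonzero.

Choose $\nu_L\to\nu_*$ with $e^{\mu_2L}=1$, and put $\nu=\nu_L+\zeta/L$. The left side converges locally uniformly in $\zeta$ to
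$$\mathcal D-\mathcal E\exp(\zeta\,d\mu_2/d\nu).$$
If $\mathcal D(\nu_*)\ne0$, this function has zeros. By Hurwitz's theorem there are then exponents converging to $\nu_*$.

*Step 5: the zeros of $\mathcal D$ are isolated.* A zero on the branch means that (A10), taken about the pulse, has a nonzero solution that is bounded at $+\infty$ and is $O(e^{\mathrm{Re}\,\mu_3\,y})$ at $-\infty$. The real part of $\mu_3$ exceeds those of the other roots along the whole branch. The two subspaces defining $\mathcal D$ therefore continue analytically along it, and it suffices to exclude such solutions for large $\Omega$.

In that limit (A11) gives $\mu_3\to|J_{22}|/c_0$. With $\eta=|J_{22}|/(2c_0)$, the solution would lie in $L^2$ with weight $e^{-\eta y}$. In this space $c_0\partial_y+J_{22}(y)$ has a bounded inverse independent of $\nu$. On the line $\mathrm{Re}\,\mu=\eta$,
$$|Q(\mu)-Q(\mu_2)|=|\mu-\mu_2|\,|2\nu+\mu+\mu_2+c_0|\ge2\eta\,\mathrm{Re}\,\nu\to\infty ,$$
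while $Q(\mu_2)$ stays bounded by (A11). Hence $\|Q(\partial_y)^{-1}\|\to0$, and (A10) forces $\mathbf v=0$.

Steps 4 and 5 show that the smallest positive real part of an exponent is at most $\kappa_0+o(1)$. By Step 3, all exponents attaining it approach the leftmost points of $\Gamma$. Step 1 gives the bound on their imaginary parts. ∎

***The medium with an added field (Proposition 4).*** Since $\mathrm{Re}\,\nu^2>0$, a unit point source in (10) produces the stable stationary field $s=K_0(\nu|r|)/2\pi$. Insert $\mathrm{Re}\,s$ into (2) and use Graf's addition theorem. The resulting force is
$$\widetilde F(d)=\frac12\sum_{\lambda=\nu,\bar\nu}\Big[K_1(\lambda d)\int_0^dF\,I_1(\lambda\rho)\,\rho\,d\rho+I_1(\lambda d)\int_d^\infty F\,K_1(\lambda\rho)\,\rho\,d\rho\Big].$$
General sources follow by superposition. Define
$$\mathcal H(\lambda)=\int_0^\infty F\,I_1(\lambda\rho)\,\rho\,d\rho=\mathcal H_r+i\mathcal H_a ,$$
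where $\mathcal H_r$ and $\mathcal H_a$ are the transforms of $F_r$ and $F_a$. They are holomorphic for $|\mathrm{Re}\,\lambda|<\kappa_1$.

Because $\kappa<\kappa_1$, extending the first integral in $\widetilde F$ to infinity and dropping the second causes an error that is exponentially small relative to $e^{-\kappa d}$. The same holds for $\widetilde F'$, in which the boundary terms cancel. The asymptotics of $K_1$ now give (5) with
$$A_+=\sqrt{\frac{\pi}{8\nu}}\,\mathcal H(\nu),\qquad A_-=\sqrt{\frac{\pi}{8\bar\nu}}\,\mathcal H(\bar\nu),\qquad 
\Delta=\frac{\pi}{2|\nu|}\,\mathrm{Im}\big[\mathcal H_r(\nu)\overline{\mathcal H_a(\nu)}\big].$$

Suppose that $\Delta$ vanished on a set of positive measure. By real analyticity it would vanish identically. The meromorphic function $\mathcal H_a/\mathcal H_r$ would then be real, and hence constant. By injectivity of the Hankel transform, $F_a$ would be a constant multiple of $F_r$. This contradicts $F_r(d_1)=0\neq F_a(d_1)$. ∎
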